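\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Si}{\Sigma^\infty_+}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Wh}{\mathrm{Wh}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The Becker--Gottlieb transfer cannot be repaired]{The Becker--Gottlieb transfer cannot be repaired: \\ Exact criteria for functoriality}
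\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the fibrations whose Becker--Gottlieb transfers compose after every base change, and the finite complexes over which transfers always compose. We also show that the transfer of smooth bundles has no functorial extension to fibrations, even in rational homology.
\end{abstract}
\maketitle
\setcounter{section}{1}

Call a fibration $p\colon X\to Y$ \emph{perfect} if its fibers are finitely dominated. The traces of the diagonals of the fibers then assemble into a stable map $p^!\colon \Si Y\to\Si X$, the \emph{Becker--Gottlieb transfer} \cite{BG76}. A pair of perfect fibrations $X\xrightarrow{p}Y\xrightarrow{q}Z$ has a \emph{defect}
\[ \df(q,p)=(qp)^!-p^!q^!\ \in\ [\Si Z,\Si X]. \]
The defect is zero when $q$ is a smooth bundle with compact fibers \cite{DWW,LM}, and it is always zero on $\pi_0$ \cite[Theorem B]{KMR}. Two recent papers show that it can be nonzero. In the example of Lehner, Malkiewich and Naef \cite{LMN}, $Z$ is a circle, $p$ is a three-sheeted cover, and the defect has order two. In the example of Naef and Stoll \cite{NS}, $Z$ is an odd-dimensional sphere, $p$ is a circle bundle, and the defect is rationally nonzero. These examples leave two problems, the first of which is raised in \cite{LMN}.

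\begin{question}\label{question}
For which $p$, $q$ and $Z$ does the defect vanish? Could some other extension of the transfer of smooth bundles be functorial?
\end{question}

Our answer to the first problem uses fixed point theory. A self-map $g$ of a finitely dominated space $V$ has an index $I(g)\in\Omega^\infty\Si V$, the trace of $\Delta\circ g\colon\Si V\to\Si V\wedge\Si V$. The index of the identity lifts along $\ev\colon LV\to V$ to the Reidemeister trace $R(V)\in\Omega^\infty\Si LV$, where $LV$ is the free loop space. Let $c\colon V\to LV$ include the constant loops. For perfect fibrations $p\colon X\to B$ and $q\colon Y\to Z$, put
\begin{align*}
\mu_p(\gamma)&=I(\gamma_*)-I(\id)\in\Omega^\infty\Si X_{\gamma(0)} &&(\gamma\in LB),\\
\delta_q(z)&=R(Y_z)-c\,I(\id)\in\Omega^\infty\Si LY_z &&(z\in Z),
\end{align*}
where $\gamma_*$ is the monodromy. These are sections of parametrized spectra over $LB$ and $Z$. A section \emph{vanishes} if it is null-homotopic.

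Suppose we are given a family of finite spectra $E_w(y)$ indexed by $(w,y)\in Y\times_ZY$, together with a section $u_w\colon\Sph\to E_w(w)$ along the diagonal. We call the resulting map over $Z$
\[ \phi_z\colon\Si LY_z\longrightarrow\colim_{w\in Y_z}E_w(w),\qquad \gamma\longmapsto E_{\gamma(0)}(\gamma)\,u_{\gamma(0)}, \]
a \emph{matrix coefficient} of $q$. Pullbacks will be denoted by subscripts.

\begin{theorem}\label{main}
\textup{(1)} For a perfect fibration $p\colon X\to B$, the following are equivalent.
\begin{itemize}
\item[(a)] $\df(q,p_Y)=0$ for all perfect $q\colon Y\to Z$ with $Z$ a finite complex and all maps $Y\to B$.
\item[(b)] $\mu_p$ vanishes over every finite complex $K\to LB$.
\end{itemize}
\textup{(2)} For a perfect fibration $q\colon Y\to Z$, the following are equivalent.
\begin{itemize}
\item[(a)] $\df(q_K,p)=0$ for all finite complexes $K\to Z$ and all perfect $p\colon X\to Y_K$.
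\item[(b)] For all finite complexes $K\to Z$, every matrix coefficient of $q_K$ annihilates $\delta_{q_K}$.
\end{itemize}
If all fundamental groups of the fibers of $q$ are finite, these are also equivalent to:
\begin{itemize}
\item[(c)] $\delta_q$ vanishes over every finite complex $K\to Z$.
\end{itemize}
\end{theorem}

For instance, a finite cover satisfies (1a) only if it is trivial, since the index of a permutation is the sum of its fixed points. The proof of the theorem builds counterexamples to order, and this lets us find the smallest ones.

\begin{theorem}\label{covers}
\textup{(1)} For all $m,n\ge2$ there are a perfect fibration $q\colon Y\to S^m$ and a connected $n$-sheeted cover $p$ of $Y$ whose defect is split injective on $\Sigma^\infty S^m$. So functoriality fails for double covers over $S^2$, in every nonzero homology theory.

\textup{(2)} If $Z=S^1$ and $p$ is a double cover, then $\df(q,p)=0$ for every $q$. So the three sheets used in \cite{LMN} are necessary.

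\textup{(3)} Let $Z$ be a finite complex. The defect vanishes for all pairs $X\to Y\to Z$ if and only if every component of $Z$ is acyclic.
\end{theorem}

The second problem in Question \ref{question} has a negative answer.

\begin{theorem}\label{nogo}
There are closed simply connected smooth manifolds and maps $W\xrightarrow{p}U\xrightarrow{q}S^4$ such that $p$ is a smooth principal circle bundle, the homotopy fiber of $q$ is equivalent to a finite complex, and $qp$ is homotopic to a smooth bundle projection $\pi$ with
\[ \pi^![S^4]\neq0\in H_4(W;\Q). \]
Since $p^!=0$, no map $\tau$ satisfies $\pi^!=p^!\tau$. Hence no homotopy invariant transfer for perfect fibrations is both functorial and equal to the Becker--Gottlieb transfer on smooth bundles with closed fibers, even in rational homology.
\end{theorem}

\begin{remark}
In Theorem \ref{main}, sufficiency follows quickly from known trace formulas, much as in \cite[\S6]{CCRY}. What is new is necessity. The criteria concern all base changes to finite complexes. For a single pair $(q,p)$ we have only the formula \eqref{defect} below.

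Several ideas are borrowed. Testing functoriality on families of retractive spaces is due to Raptis \cite{Rap}, and is also the method of \cite{LMN}. Our clutching construction is an explicit form of the identification of the derivative of $K$-theory with topological Hochschild homology \cite{Goo90,DM}. Exploiting the vanishing transfer of a circle bundle is the idea of \cite{NS}. The addition in Theorem \ref{nogo} is that the composite is a smooth bundle too, so that its transfer cannot be redefined.
\end{remark}

\subsection*{AI declaration}
This paper, including its proofs, was produced by a large language model.

\section{Proof of the main theorem}

We work with $\infty$-categories. Write $\Sp^V$ for the category of parametrized spectra over a space $V$, write $|M|$ for the colimit of $M\in\Sp^V$, and write $\map$, $\en$ and $(-)^\vee$ for mapping spectra, endomorphism spectra and duals. The compact objects of $\Sp^V$ are generated by the objects $v_!\Sph$ for $v\in V$, and $|v_!\Sph\wedge E|=E(v)$. If $V$ is finitely dominated, then every pointwise finite object is compact, and limits over $V$ commute with colimits.

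A \emph{twisted endomorphism} over $V$ is a map $f\colon E\to E\wedge T$, where $E\in\Sp^V$ is pointwise finite and $T$ is a fixed spectrum. It has a trace and a character,
\[ \tr(f)\colon\Si V\to T,\qquad \ch(f)\colon\Si LV\to T,\quad \gamma\mapsto\tr\big(f\circ E(\gamma)\big). \]
Traces add under direct sums and are unchanged by even suspensions. We regard a map $t\colon\Si V\to T$ as a twisted endomorphism of the constant object $\Sph$. If $q\colon Y\to Z$ is perfect, the fiberwise colimit $q_!$ takes twisted endomorphisms over $Y$ to twisted endomorphisms over $Z$. The definition of the transfer says that $\tr(q_!t)=t\circ q^!$.

The sections $z\mapsto R(Y_z)$ and $\delta_q$ determine maps $\bar R_q,\bar\delta_q\colon\Si Z\to\Si LY$. Likewise, for $p\colon X\to Y$, the section $\mu_p$ determines $\bar\mu_p\colon\Si LY\to\Si X$. The map $\bar R_q$ is the Dennis trace of the parametrized $A$-theory Euler characteristic $\Si Z\to A(Y)$, and $\ev\circ\bar R_q=q^!$ \cite{LM}. We start from the following known formula.

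\begin{theorem}[{\cite[Theorems A and B]{CCRY}; see also \cite{PS}}]
For every perfect $q\colon Y\to Z$ and every twisted endomorphism $f$ over $Y$, we have $\tr(q_!f)=\ch(f)\circ\bar R_q$.
\end{theorem}

Since $\ch(f)\circ c=\tr(f)$, it follows that
\begin{equation}\label{d}
d(q,f):=\tr(q_!f)-\tr(f)\circ q^!=\ch(f)\circ\bar\delta_q=\big(\ch(f)-\tr(f)\circ\ev\big)\circ\bar R_q.
\end{equation}
For perfect $p\colon X\to Y$ and any $t\colon\Si X\to T$, we therefore have
\begin{equation}\label{defect}
t\circ\df(q,p)=d(q,p_!t),\qquad \df(q,p)=\bar\mu_p\circ\bar R_q .
\end{equation}

Three lemmas will let us run these formulas backwards. The first says how to detect a stable class, the second constructs families of spectra, and the third turns those families into fibrations.

\begin{lemma}\label{detect}
Let $H\in\Sp^V$. Every map from a finite spectrum to $|H|$ factors through the map $\Sigma^{-j}\Si K\to|H|$ given by some finite complex $K\to V$, some $j\ge0$, and some section of $\Sigma^jH$ over $K$.
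\end{lemma}
\begin{proof}
We have $H=\colim_j\Sigma^{-j}\Sigma^\infty\Omega^\infty\Sigma^jH$, so the map factors through some $\Sigma^{-j}|\Sigma^\infty\Omega^\infty\Sigma^jH|$. Let $V_j$ be the total space of the fibration $\Omega^\infty\Sigma^jH$ over $V$. Using the zero section, we can lift further to $\Sigma^{-j}\Si V_j$, which maps to $|H|$ by the tautological section of $\Sigma^jH$ over $V_j$. Now pass to a finite subcomplex of $V_j$.
\end{proof}

Let $\mathcal E$ be the stable category of twisted endomorphisms $(F,f)$ over a space $K$, with $T$ fixed. A class $h\in\pi_k\map(F,F\wedge T)$ defines a family $(F,h(s))$ in $\mathcal E$, indexed by $s\in S^k$ and based at $(F,0)$.

\begin{lemma}\label{twist}
Let $\{P_s\}_{s\in S^k}$ be a family in a stable category $\mathcal A$, based at an object $P$, and let $g\in\pi_i\en(P)$. Assume that $k\ge2$ and $k+i\ge2$. Then there is a family $\{P^g_s\}_{s\in S^{k+i}}$, based at $P$, with the following property. If an exact functor $\Phi\colon\mathcal A\to\mathcal E$ takes $\{P_s\}$ to the family defined by $h\in\pi_k\map(F,F\wedge T)$, then it takes $\{P^g_s\}$ to the family defined by $\pm h\circ\Phi(g)$. The sign depends only on $k$ and $i$.
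\end{lemma}
\begin{proof}
For $m\ge2$, families over $S^m$ based at $P$ are classified by $\pi_{m-1}(\mathrm{Aut}\,P,\id)$. Subtracting the identity identifies this group with $\pi_{m-1}\en(P)$, naturally in exact functors. Let $\xi$ classify $\{P_s\}$, and let $\{P^g_s\}$ be the family classified by $\xi g$. In other words, its clutching function is $1+\xi g$.

There is a fiber sequence, natural in $(G,e)\in\mathcal E$,
\[ \Sigma^{-1}\map(G,F\wedge T)\xrightarrow{\ \partial\ }\map_{\mathcal E}\big((G,e),(F,0)\big)\longrightarrow\map(G,F). \]
Take $(G,e)=(F,0)$. The family defined by $h$ is clutched by the identity of $F$, equipped with the self-homotopy $h$ of the zero map $F\to F\wedge T$. So it is classified by $\partial h$, with a suitable orientation convention. By naturality, $\Phi(\xi g)=\partial h\circ\Phi(g)=\pm\partial(h\circ\Phi(g))$.
\end{proof}

\begin{lemma}\label{realize}
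Let $B$ be a finite complex, and let $P$ be a family of compact objects of $\Sp^B$ indexed by a finitely dominated space $Z$. For all large even $N$ there are a perfect fibration $q\colon Y\to Z$ and a map $r\colon Y\to B$ such that
\[ q_!r^*f\simeq|f|\oplus\Sigma^N|P\wedge f| \]
for every twisted endomorphism $f$ over $B$. The first summand is constant over $Z$. If $P_{z_0}=b_!\Sph$ at a base point $z_0$, we may take $Y_{z_0}=B\vee S^N$, with $r$ the collapse map there.
\end{lemma}
\begin{proof}
The category of compact objects of $\Sp^B$ is the sequential colimit, along fiberwise suspension, of the category of compact retractive spaces over $B$. Since $Z$ is compact, $\Sigma^NP$ lifts for large $N$ to a family of compact retractive spaces $B\to Y_z\xrightarrow{r}B$. Their total spaces are finitely dominated. The last assertion holds after increasing $N$. The section gives a splitting $r_!\Sph_{Y_z}\simeq\Sph_B\oplus\Sigma^NP_z$, natural in $z$. The formula now follows from the projection formula $|r^*E|\simeq|r_!\Sph\wedge E|$.
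\end{proof}

All of our counterexamples come from the next proposition. Let $p\colon X\to B$ be a perfect fibration over a finite complex, let $a\colon K\to B$ be a map from a finite complex, and let $t\colon\Si X_K\to T$ be a map to a connective spectrum. Write $(F,f)=(p_K)_!t$, a twisted endomorphism over $K$. Let $P$ be the $K$-indexed family $\kappa\mapsto a(\kappa)_!\Sph$ in $\Sp^B$, and let $g\in\pi_i\en(P)$ with $i\ge0$. Applying $|-\wedge p_!\Sph|$ and $|-|$ to $g$ gives endomorphisms $g_F$ of $F$ and $g_\Sph$ of $\Sph_K$. Put
\[ \theta=\tr(f\circ g_F)-\tr(\tr(f)\circ g_\Sph)\colon\ \Sigma^i\Si K\to T. \]

\begin{proposition}\label{build}
For each $k\ge2$ there are a perfect fibration $q\colon Y\to K\times S^{k+i}$, a map $Y\to B$ and a map $t'\colon\Si X_Y\to\Sigma^kT$ such that $t'\circ\df(q,p_Y)$ is the composite
\[ \Si(K\times S^{k+i})\longrightarrow\Sigma^{k+i}\Si K\xrightarrow{\ \pm\Sigma^k\theta\ }\Sigma^kT. \]
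If $K$ is a point, the fiber of $q$ is $B\vee S^k\vee S^N$ with $N$ large, and it maps to $B$ by collapsing the spheres.
\end{proposition}
\begin{proof}
Let $B'$ be the homotopy pushout $B\cup_K(K\times S^k)$, and pull $p$ back along the retraction $B'\to B$. Collapsing $X$ gives a map $X_{B'}\to(X_K)_+\wedge S^k$. Follow it by $\Sigma^kt$ to get $t'\colon\Si X_{B'}\to\Sigma^kT$, and put $f'=(p_{B'})_!t'$. At a point $(\kappa,s)\in K\times S^k$, the value of $f'$ is $(F_\kappa,f_\kappa\wedge s)$ and the value of $\tr(f')$ is $(\Sph,\tr(f_\kappa)\wedge s)$.

Let $\mathcal A$ be the category of $K$-indexed families of compact objects of $\Sp^{B'}$, and let $P_s\in\mathcal A$ be $\kappa\mapsto(\kappa,s)_!\Sph$. Its base object is the pushforward of $P$, so $g$ acts on it. Lemma \ref{twist} gives a family $P^g$ indexed by $K\times S^{k+i}$. Lemma \ref{realize} turns this family into a fibration $q$ and a map $r\colon Y\to B'$. The constant summands have zero trace because $\pi_0\Sigma^kT=0$. So by \eqref{defect},
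\[ t'\circ\df(q,p_Y)=\tr(q_!r^*f')-\tr(q_!r^*\tr(f'))=\tr|P^g\wedge f'|-\tr|P^g\wedge\tr(f')|. \]
Apply Lemma \ref{twist} to the functors $|-\wedge f'|$ and $|-\wedge\tr(f')|$. It shows that the two families on the right are defined by $\pm f\circ g_F$ and $\pm\tr(f)\circ g_\Sph$, with the same sign. The trace is linear in $h$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume (b). Since $Z$ is finite, $\bar R_q$ factors through $\Si K$ for a finite complex $K\to LY$. Over $K$ the section $\mu_{p_Y}$ is pulled back from $\mu_p$, so it vanishes. Then (a) follows from \eqref{defect}.

Assume (a), and let $K_0\to LB$ be a finite complex. Put $H(\gamma)=(\Si X_{\gamma(0)})^\vee$ over $K_0$. The restriction of $\mu_p$ to $K_0$ is the same thing as a map $|H|\to\Sph$, and $|H|$ is finite. By Lemma \ref{detect}, it suffices to show that $t\circ\mu_p\colon\Si K\to S^j$ is null for each finite complex $K\to K_0$ and each $t\colon\Si X_K\to S^j$.

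Pull $p$ back along the adjoint map $K\times S^1\to B$. Apply Proposition \ref{build} to this pullback, with $a$ the inclusion of $K\times\{1\}$ and $g$ the automorphism that goes once around the circle. Then $g_F$ is the monodromy and $g_\Sph=\id$, so $\theta=t\circ\mu_p$. The defect vanishes by (a), and the first map in the proposition is split surjective. Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
After base change we may assume that $Z$ is finite, and verify the conclusions for $q$ itself.

\emph{(b) implies (a).} Given $p$, let $(E',f)=p_!(\id_{\Si X})$. Put $E_w(y)=\map(E'(w),E'(y))$ and $u_w=\id$. On each $\Si LY_z$, the character $\ch(f)$ is the resulting matrix coefficient followed by $\alpha\mapsto\tr(f\alpha)$. So the defect vanishes by \eqref{d} and \eqref{defect}.

\emph{(a) implies (b).} We first claim that
\begin{equation}\label{all}
d(q_K,f)=0\ \text{ for every finite $K\to Z$ and every twisted endomorphism $f\colon E\to\Sigma^jE$ over $Y_K$, $j\ge0$.}
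\end{equation}
Let $k=j+2$, and let $\iota\colon\Si S^k\to S^k$ be the projection. Consider $P_s=s_!E$ for $s\in S^k$, an object of the category of $Y_K$-indexed families of compact objects of $\Sp^{S^k}$. Let $g\in\pi_{-j}\en(P)$ be induced by $f$. The functor $|-\wedge\iota|$ takes $\{P_s\}$ to the family defined by $h=\id_E$. By Lemma \ref{twist}, it takes $\{P^g_s\}$ to the family over $S^2$ defined by $\pm f$.

Lemma \ref{realize} now gives a perfect fibration $p\colon X\to Y_K\times S^2$ and a map $t\colon\Si X\to S^k$ for which $p_!t$ is the sum of a constant object and an even suspension of $(E,\pm f\wedge s)$. By \eqref{d}, the constant summand contributes nothing to $d$. So $t\circ\df(q_{K\times S^2},p)$ is the split surjection $\Si(K\times S^2)\to\Sigma^2\Si K$ followed by $\pm\Sigma^2d(q_K,f)$. This proves \eqref{all}.

Now let $\phi$ be the matrix coefficient of $(E,u)$, and put $T_z=\colim_{w\in Y_z}E_w(w)$, a finite spectrum. Define $H\in\Sp^Y$ by
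\[ H(w)=\en(E_w)=\lim_{y\in Y_z}\en(E_w(y)),\qquad z=q(w). \]
Taking characters gives maps $H(w)\to(\Si LY_z)^\vee$. Evaluating them on $\delta_q(z)$ gives a map $e\colon|H|\to\Sph$. A section of $\Sigma^jH$ over a finite complex $K\to Y$ is a twisted endomorphism $f$ over $Y_K$, and $e$ takes it to $d(q_K,f)$. By \eqref{all} and Lemma \ref{detect}, $e$ is null on every finite spectrum mapping to $|H|$.

Consider the following map, which is natural in $z$. Here $y$ and $w$ range over $Y_z$.
\[ T_z^\vee=\lim_yE_y(y)^\vee\xrightarrow{\,v\mapsto uv\,}\lim_y\en(E_y(y))\longrightarrow\lim_y\colim_w\en(E_w(y))\simeq\colim_wH(w). \]
The second arrow includes the term $w=y$, and the last equivalence holds because $Y_z$ is finitely dominated. The character map from the target to $(\Si LY_z)^\vee=\lim_y(\Si\Omega_yY_z)^\vee$ is computed for each $y$ by $\alpha\mapsto(\gamma\mapsto\tr(\alpha E_w(\gamma)))$. Since
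\[ \tr\big(uv\,E_y(\gamma)\big)=v\,E_y(\gamma)\,u, \]
the composite $T_z^\vee\to(\Si LY_z)^\vee$ is $\phi_z^\vee$. Thus the map $\colim_zT_z^\vee\to\Sph$ that corresponds to the section $\phi(\delta_q)$ factors through $e$. Its source is finite, so it is null. This proves (b).

\emph{Finite fundamental groups.} Clearly (c) implies (b). For the converse we truncate the path space by powers of its augmentation ideal, in the manner of Chen and Beilinson. Let $V=Y_z$, and let $\rho$ be the map from $V$ to its fundamental groupoid. For $M\in\Sp^V$, let $JM$ be the fiber of $M\to\rho^*\rho_!M$.

If $M$ is compact, then so is $\rho_!M$. A compact object over a groupoid with finite automorphism groups is pointwise finite. Hence $\rho^*\rho_!M$ is pointwise finite, and $JM$ is again compact. The fibers of $\rho$ are simply connected, so they have CW structures with one $0$-cell and no $1$-cells. It follows that $J$ raises connectivity by one.

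Let $E_w$ be the cofiber of $J^nw_!\Sph\to w_!\Sph$, and let $u_w$ be the image of the unit. Then $E_w$ is pointwise finite. With $w_!\Sph$ in place of $E_w$, the map $\phi_z$ would be an equivalence, so the actual $\phi_z$ has $n$-connective fiber. For $n>\dim Z$ it is injective on homotopy classes of sections over $Z$. Thus (b) implies (c).
\end{proof}

\section{Explicit counterexamples with covering spaces}

\begin{proof}[Proof of Theorem \ref{covers}(1)]
Apply Proposition \ref{build} to the connected $n$-fold cover of $B=S^1$. Take $K$ to be a point, $k=m$, $t$ the identity of $T=\Sph^{\vee n}$, and $g$ the generating loop. Then $g_F$ is a permutation without fixed points, so
\[ \theta=0-(1,\dots,1)\in\pi_0T=\Z^n. \]
This map $\Sph\to T$ is split injective, hence so is the defect on $\Sigma^\infty S^m$. The fiber of $q$ is $S^1\vee S^m\vee S^N$, and the pulled back cover is connected.
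\end{proof}

The positive result over the circle depends on a fact about units. Its proof uses the $2$-adic logarithm, in the spirit of \cite{Oli}. Let $G=C_2\times C_N$ with generators $\sigma$ and $x$. Let $\partial\colon\Z[G]\to(\Z/N)[G]$ be the derivation $x\,d/dx$.

\begin{lemma}\label{units}
If $N$ is a prime power and $u\in\Z[G]^\times$, then the coefficient $b(u)$ of $\sigma$ in $(u^{-1}\partial u)|_{x=1}$ is zero.
\end{lemma}
\begin{proof}
The map $b$ is a homomorphism that vanishes on $\pm G$. So we may assume that $u\equiv1$ modulo the square of the augmentation ideal. Let a bar denote the involution that inverts group elements. All character values of $u/\bar u$ are algebraic integers of absolute value one, so $u/\bar u$ has finite order by Kronecker's theorem. By Higman's theorem \cite{Hig}, it lies in $\pm G$. The congruence then forces $u=\bar u$. It also forces $u|_{x=1}=1$, because $\Z[C_2]^\times=\pm C_2$.

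Write $u=u_0+\sigma u_1$, where $u_0,u_1\in\Z[C_N]$ are symmetric and have augmentations $1$ and $0$. Then $b(u)=\lambda(u_1)$, where $\lambda(\sum v_jx^j)=\sum jv_j\in\Z/N$. For symmetric $v$, we have $\lambda(v)=0$ if $N$ is odd, and $\lambda(v)=(N/2)v_{N/2}$ if $N$ is even. So we may assume that $N$ is a power of two.

In the local ring $\Z_2[C_N]$, the element $y=u_1/u_0$ lies in the augmentation ideal. Hence the series
\[ \ell=y+\frac{y^3}3+\frac{y^5}5+\dots=\frac12\log\frac{u_0+u_1}{u_0-u_1} \]
converges in $\Z_2[C_N]$. Its sum is symmetric, and is congruent to $u_1$ modulo the square of the augmentation ideal. Therefore $b(u)=\lambda(\ell)=(N/2)\ell_{N/2}$.

Both $u_0+u_1$ and $u_0-u_1$ are units of $\Z[C_N]$, so they have determinant $\pm1$ on every $\Z[C_N]$-lattice. The $2$-adic logarithm of $\pm1$ is zero, so $\ell$ has trace zero on the $2$-completion of every lattice. For the lattices $\Z[C_N]$ and $\Z[C_{N/2}]$ this gives $\ell_0=0$ and $\ell_0+\ell_{N/2}=0$. Thus $\ell_{N/2}=0$.
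\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}(2)]
We may assume that $Y$ is connected. The defect vanishes on $\pi_0$ by \cite{KMR}, so it suffices to evaluate it on the fundamental class of $S^1$. The image of this class under $\bar R_q$ is the Dennis trace of some $\alpha\in\pi_1A(Y)=K_1(\Z[\pi_1Y])$.

Call a loop in $Y$ odd if it exchanges the two sheets. The index of a permutation is naturally the sum of its fixed points. So $\bar\mu_p$ equals $-p^!\circ\ev$ on the odd loops and is zero on the others. Let
\[ \beta(\alpha)\in\pi_1\Si Y=\Z/2\oplus H_1(Y) \]
be the image under $\ev$ of the odd part of the Dennis trace of $\alpha$. By \eqref{defect}, it suffices to prove $\beta(\alpha)=0$. Note that $\beta$ is natural for maps over $BC_2$.

The $\Z/2$ component is detected in $BC_2$. There $K_1(\Z[C_2])=\pm C_2$ comes from $\pi_1\Si BC_2$, so its Dennis trace is supported on constant loops and $\beta=0$.

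The group $H_1(Y)$ is finitely generated, so its elements are detected by homomorphisms to cyclic groups $C_N$ of prime power order. We may therefore pass to $BG$ with $G=C_2\times C_N$, and compute the $C_N$ component there. The Dennis trace to $H_1(LBG)=HH_1(\Z[G])=\Omega^1_{\Z[G]}$ sends $\alpha$ to $u^{-1}du$, where $u=\det\alpha$. The component in question is thus $b(u)$, which vanishes by Lemma \ref{units}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}(3)]
If all components of $Z$ are acyclic, then $\Si Z$ is a sum of copies of $\Sph$, and the defect vanishes by \cite{KMR}. Otherwise let $m\ge1$ be the largest integer with $H^m(Z;\Z)\ne0$. We will use that transfers, and hence defects, commute with base change.

Suppose $m\ge2$. The cohomology of $Z$ vanishes above degree $m$ for all constant coefficients. By obstruction theory, there is a map $Z\to S^m$ that is nonzero on $H^m$. Pull back the example of part (1) along this map. The defect of the pullback, followed by a suitable map to $\Sigma^\infty S^m$, is the chosen map. So it is nonzero.

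Suppose $m=1$. A primitive class in $H^1(Z;\Z)$ gives a map $Z\to S^1$ that has a homotopy section. Pull back the example of \cite{LMN} along this map. The original example is a retract of the pullback, so the defect is again nonzero.
\end{proof}

\section{An explicit counterexample with closed manifolds}

We first find a counterexample whose composite can be smoothed, and then pass to boundaries. Let $\Wh(M)$ be the cofiber of the unit map $\Si M\to A(M)$, which is split injective \cite{Wal}.

\begin{theorem}[{Dwyer--Weiss--Williams \cite[\S12]{DWW}}]\label{dww}
A perfect fibration $X\to Z$ over a finite complex is fiber homotopy equivalent to a bundle of compact smooth manifolds if and only if its parametrized $A$-theory Euler characteristic vanishes as a section of $z\mapsto\Wh(X_z)$.
\end{theorem}

We also use that the transfer of a smooth bundle with closed oriented fibers is given in homology by the vertical Euler class \cite[\S4]{BG75}. It is therefore rationally zero when the fiber dimension is odd. For a principal circle bundle the transfer is null, since there is a nowhere zero vertical vector field (see \cite[\S3]{NS}).

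\begin{lemma}\label{smooth}
There are a fibration $q\colon Y\to S^4$ with fiber $S^2\vee S^3\vee S^N$ and a principal circle bundle $p\colon X\to Y$ such that $X$ is simply connected, $(qp)^![S^4]\ne0$ in $H_4(X;\Q)$, and $qp$ is fiber homotopy equivalent to a bundle of compact smooth manifolds.
\end{lemma}
\begin{proof}
Apply Proposition \ref{build} to the Hopf fibration over $B=S^2$. Take $K$ to be a point, $k=3$, $N\ge6$, and $t\colon\Si S^1\to S^1$ the projection. Let $g\in\pi_1\Si\Omega S^2$ come from a generator of $\pi_1\Omega S^2$.

The map $g_F$ comes from rotating the fiber once. On $H_*(S^1)$ it sends $[\mathrm{pt}]$ to $\pm[S^1]$ and $[S^1]$ to zero. The map $f$ sends $[S^1]$ to $[\mathrm{pt}]$ and $[\mathrm{pt}]$ to zero. So $\tr(fg_F)=\pm1$, while $\tr(f)=0$ for degree reasons. Thus $\theta=\pm1$ and the defect is rationally nonzero on $[S^4]$. Since $p^!=0$, so is $(qp)^!$.

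The fiber of $qp$ is
\[ M=S^3\cup_{S^1}\big(S^1\times(S^3\vee S^N)\big)\simeq S^3\vee S^3\vee S^4\vee S^N\vee S^{N+1}. \]
For simply connected $M$, the theorem of Burghelea and Goodwillie \cite{Bur,Goo86} gives
\[ \pi_4A(M)\otimes\Q\cong\big(K_4(\Z)\otimes\Q\big)\oplus\overline{HC}_3\big(C_*(\Omega M;\Q)\big). \]
The first summand is zero \cite{Bor}. In our case $C_*(\Omega M;\Q)$ is a tensor algebra on generators of degrees $2,2,3,N-1,N$, and its reduced cyclic homology is spanned by cyclic words. There is only one word of degree $3$. That one dimension is already accounted for by the summand $\pi_4\Si M\otimes\Q=H_4(M;\Q)$. Hence $\pi_4\Wh(M)$ is torsion.

As $\pi_0\Wh(M)=0$, the obstruction of Theorem \ref{dww} is represented by an element of $\pi_4\Wh(M)$. Pulling back along a self-map of $S^4$ of degree $n$ multiplies this element by $n$, and for suitable $n>0$ it becomes zero. The transfer remains rationally nonzero, because it commutes with base change.
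\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Start with the maps of Lemma \ref{smooth}, and let $X_1\to S^4$ be a smooth bundle with compact fibers that is equivalent to $X\to S^4$. We smooth corners throughout. After replacing $X_1$ by the disc bundle of a complement to its vertical tangent bundle, we may assume that $X_1$ is stably parallelizable. The space $Y$ is simply connected and has finitely generated homology. So it is equivalent to a compact codimension zero submanifold $Q$ of a Euclidean space. Let $Q'\to Q$ be a smooth principal circle bundle representing $p$. Then $Q'$ is parallelizable and $Q'\simeq X_1$.

We now use Mazur's argument \cite{Maz}. For large $l'$, the equivalence is homotopic to an embedding of $Q'$ into the interior of $\bar X=X_1\times D^{l'}$ with trivial normal bundle. The complement of a tubular neighborhood is a simply connected $h$-cobordism. Hence there is a diffeomorphism $Q'\times D^l\cong\bar X$ in the given homotopy class. Choose $l'$ so that $l\ge3$ and the bundle $\bar\pi\colon\bar X\to S^4$ has odd fiber dimension. Put
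\[ W=\partial(Q'\times D^l)\cong\partial\bar X,\qquad U=\partial(Q\times D^l). \]
These are closed simply connected manifolds. We have a principal circle bundle $p\colon W\to U$, a smooth bundle $\pi\colon W\to S^4$ obtained by restricting $\bar\pi$, and a map $q\colon U\to Q\simeq Y\to S^4$ with $qp\simeq\pi$.

The homotopy fiber $U_z$ of $q$ is simply connected and of finite type. The circle bundle over it is equivalent to a fiber of $\pi$, which is a closed manifold. By the Gysin sequence, multiplication by the Euler class is an isomorphism $H^i(U_z)\to H^{i+2}(U_z)$ for large $i$. But the Euler class is nilpotent, because it is restricted from $U$. So $H^i(U_z)=0$ for large $i$, and $U_z$ is equivalent to a finite complex.

Finally, the fiberwise double $\bar X\cup_W\bar X$ has closed oriented fibers of odd dimension, so its rational transfer is zero. Apply additivity of traces \cite[Theorem F]{CCRY} to this pushout, and fold onto $\bar X$. This shows that the image of $\pi^![S^4]$ in $H_4(\bar X;\Q)$ is $2\bar\pi^![S^4]$, which is nonzero by Lemma \ref{smooth}.
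\end{proof}

\begin{remark}
The same trace computation makes Theorem \ref{main}(1) explicit for a principal circle bundle $p$ over $B$: the conditions hold if and only if the Euler class vanishes on every torus $T^2\to B$. Indeed, the monodromy is a map $LB\to S^1$, whose degree on a loop in $LB$ is the Euler number of the corresponding torus. If all these degrees are zero, the monodromy is fiberwise homotopic to the identity, and $\mu_p$ vanishes. Over a loop of degree $n\neq0$, the section $\mu_p$ is a map $\Si S^1\to\Si S^1$ that induces $\pm n$ on $H_1$.
\end{remark}

\end{document}
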